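\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}
\def\Gg{{\mathfrak g}}
\def\Gh{{\mathfrak h}}
\def\Gk{{\mathfrak k}}
\def\Gn{{\mathfrak n}}
\def\BA{{\mathbb A}}
\def\BC{{\mathbb C}}
\def\CI{{\mathcal I}}
\def\CR{{\mathcal R}}
\def\CW{{\mathcal W}}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Heisenberg doubles and Manin triples]
{Heisenberg doubles at roots of 1 and Manin triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 20G42, 53D17}
\begin{abstract}
Let $G$ be a simply-connected simple algebraic group over $\BC$, and let $K$ be its dual Poisson group.
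The ring of differential operators on the quantum group of $G$ at a root of 1 contains $\BC[G\times K]$ in its center.
We give a short proof of Tanisaki's theorem that the Poisson bracket induced on this subalgebra is that of Semenov-Tian-Shansky.
The bracket between the two factors is read off from the Hopf pairing at the identity, and the Jacobi identity determines the rest.
In particular, the known descriptions of the brackets on $\BC[G]$ and $\BC[K]$ come out of the proof and are not assumed.
\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to simplify the proof of Tanisaki's description \cite{T} of the Poisson structure attached to differential operators on a quantum group at a root of 1.
That description underlies his study of $D$-modules on quantized flag manifolds \cite{TDF}.

Let $G$ be a connected, simply-connected simple algebraic group over $\BC$.
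Choose opposite Borel subgroups $HN^+$ and $HN^-$, with common maximal torus $H$ and unipotent radicals $N^\pm$, and put
\[
K=\{(tx,t^{-1}y)\mid t\in H,\ x\in N^+,\ y\in N^-\}\subset G\times G.
\]
Together with the diagonal subgroup $\Delta G\cong G$ this gives a Manin triple $(G\times G,\Delta G,K)$, from which $G\times K$ acquires the Poisson structure of Semenov-Tian-Shansky \cite{STS1}, \cite{STS2}.
On the quantum side, let $\zeta$ be a root of 1 as in Section \ref{subsec:roots}.
The quantized coordinate algebra $C_\zeta$ and the De Concini-Kac algebra $U_\zeta$ contain $\BC[G]$ and $\BC[K]$ as central Hopf subalgebras.
The ring of differential operators is the Heisenberg double $D_\zeta=C_\zeta\otimes U_\zeta$, and varying the quantum parameter gives a Poisson bracket on its center.

\begin{theorem}[Tanisaki \cite{T}]
The subspace $\BC[G]\otimes\BC[K]$ of $D_\zeta$ is a Poisson subalgebra of the center, and its bracket is the Semenov-Tian-Shansky bracket of $G\times K$.
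\end{theorem}

The proof in \cite{T} (see also \cite{T0}) starts from the brackets on the two factors, found by De Concini-Lyubashenko \cite{DL} and by De Concini-Procesi \cite{DP} and Gavarini \cite{Gav}.
It then uses a system of Poisson generators of $\BC[K]$ from \cite{DP}, and finds the mixed bracket for each type of generator by expanding a comultiplication modulo suitable ideals.

We work in the opposite order.
The Hopf pairing is trivial on the two central subalgebras, so its first derivative in the quantum parameter is a pairing between the cotangent spaces of $G$ and $K$ at the identity.
The definition of divided powers shows that this is the pairing of the Manin triple (Lemma \ref{lem:key}).
The defining relation of the Heisenberg double then gives the whole mixed bracket at once (Proposition \ref{prop:mixed}).
No Poisson generators and no explicit comultiplications are needed.

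A reader who quotes the brackets on the two factors, as \cite{T} does, can stop there.
We do not quote them: a short argument with the Jacobi identity shows that the mixed bracket forces both, including the fact that $\BC[G]$ and $\BC[K]$ are closed under the bracket.
The only additional input is that $C_\zeta$ and $U_\zeta$ are domains, finite over these subalgebras.
Thus none of the results that we cite about quantum groups concerns a Poisson bracket.

Dividing a Hopf pairing by the deformation parameter is an idea from the quantum duality principle; see \cite{Dr}, \cite{STS2}, and the quantum Poisson pairings of \cite[Section 7]{Gav}.
The commutator formula \eqref{eq:comm} is also the starting point in \cite{T}, where the constant \eqref{eq:const} appears for simple roots.
Poisson structures on a product, and the relation of their mixed term to the factors, are studied by Lu-Mouquin \cite{LM}.
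Related algebras at roots of 1 are treated by means of Poisson orders in \cite{GJS}.

The paper is arranged as follows.
Section 2 describes the geometric bracket.
Section 3 fixes the notation for quantum groups and states the known results that we use.
Section 4 contains the proof of the theorem.

\section{The Poisson structure of the Manin triple}
\subsection{The Manin triple}
Let $\Gg,\Gh,\Gn^\pm,\Gk$ be the Lie algebras of $G,H,N^\pm,K$.
We write $\Lambda$, $Q$, $\Delta^+$, $\{\alpha_i\}_{i\in I}$ for the weight lattice, the root lattice, the positive roots and the simple roots.
Normalize the invariant form $\kappa$ on $\Gg$ so that the induced form on $\Gh^*$ has $(\beta,\beta)=2$ for short roots, and put $n_\beta=(\beta,\beta)/2$.
Fix Chevalley generators $e_i,f_i,h_i$.

We regard $G$ and $\Gg$ as the diagonals of $G\times G$ and $\Gg\oplus\Gg$.
Then $\Gg$ and $\Gk$ are complementary isotropic subalgebras for the invariant form
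\[
\rho((x,y),(x',y'))=\kappa(x,x')-\kappa(y,y').
\]
Take bases $\{X_r\}$ of $\Gg$ and $\{Y_r\}$ of $\Gk$ with $\rho(X_r,Y_s)=\delta_{rs}$.
For $p\in\BC[G]$, $X\in\Gg$ and $\varphi\in\BC[K]$, $Y\in\Gk$ put
\[
(L_Xp)(g)=\frac{d}{dt}p(ge^{tX})\Big|_{t=0},\qquad
(R_Y\varphi)(k)=\frac{d}{dt}\varphi(e^{-tY}k)\Big|_{t=0}.
\]
We embed $\BC[G]\subset U(\Gg)^*$ and $\BC[K]\subset U(\Gk)^*$ by taking derivatives at the identity.
The differentials at the identity are viewed as elements $dp\in\Gk$ and $d\varphi\in\Gg$, so that $\rho(dp,X)=\langle p,X\rangle$ and $\rho(d\varphi,Y)=\langle\varphi,Y\rangle$.
In any Hopf algebra we write $\Delta(x)=\sum x_{(0)}\otimes x_{(1)}$, and denote the counit and the antipode by $\varepsilon$ and $S$.

\subsection{The Semenov-Tian-Shansky bracket}
Define an alternating form on $\Gg\oplus\Gg$ by
\[
\omega(X+Y,X'+Y')=\rho(X,Y')-\rho(Y,X')\qquad(X,X'\in\Gg,\ Y,Y'\in\Gk).
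\]
By \cite{STS1}, \cite{STS2} the formula
\[
\{F,F'\}'(a)=\tfrac12\bigl(\omega(\Ad(a)v,\Ad(a)v')+\omega(v,v')\bigr)
\]
defines a Poisson bracket on $G\times G$.
Here $v$ is given by $\rho(v,z)=\frac{d}{dt}F(ae^{tz})|_{t=0}$ for $z\in\Gg\oplus\Gg$, and $v'$ is obtained from $F'$ in the same way.
The pull-back of this bracket along the local isomorphism $G\times K\to G\times G$, $(g,k)\mapsto gk$, is again denoted by $\{\,,\,\}'$.

\begin{lemma}\label{lem:STS}
\begin{itemize}
\item[(i)]
Each of $\BC[G]$ and $\BC[K]$ is closed under $\{\,,\,\}'$, and on each of them all brackets vanish at the identity.
\item[(ii)]
For $p\in\BC[G]$ and $\varphi\in\BC[K]$ we have
\[
\{p,\varphi\}'=\sum_rL_{X_r}(p)R_{Y_r}(\varphi)
=-\sum p_{(0)}\,\rho(dp_{(1)},d\varphi_{(0)})\,\varphi_{(1)}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
At $a=gk$ put $x=\Ad(k)v$, so that $\rho(x,z)=\frac{d}{dt}F(ge^{tz}k)|_{t=0}$.
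With $x'=\Ad(k)v'$ the bracket becomes
\[
\tfrac12\bigl(\omega(\Ad(g)x,\Ad(g)x')+\omega(\Ad(k^{-1})x,\Ad(k^{-1})x')\bigr).
\]
For $F=p$ we have $x=\sum_r(L_{X_r}p)(g)Y_r\in\Gk$, and for $F=\varphi$ we have $x=-\sum_r(R_{Y_r}\varphi)(k)X_r\in\Gg$.
Now $\omega$ vanishes on $\Gk\times\Gk$ and on $\Gg\times\Gg$.
So for two functions on $G$ the second term is zero, while the first depends only on $g$ and vanishes at $g=1$.
For two functions on $K$ the roles of the terms are exchanged.
This gives (i).

If $z\in\Gk$ or $z'\in\Gg$, then $\omega(z,z')=-\rho(z,z')$.
Hence for $F=p$, $F'=\varphi$ both terms equal $-\rho(x,x')$, which is the first equality in (ii).
The second follows from $L_Xp=\sum p_{(0)}\langle p_{(1)},X\rangle$ and $R_Y\varphi=-\sum\langle\varphi_{(0)},Y\rangle\varphi_{(1)}$.
\end{proof}

\section{Quantum groups}
\subsection{The Heisenberg double}
Our conventions agree with \cite{T} and \cite{Jan}.
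Let $U$ be the quantized enveloping algebra of $\Gg$ over $\BC(q^{1/|\Lambda/Q|})$, with generators $K_\lambda$ $(\lambda\in\Lambda)$ and $E_i,F_i$ $(i\in I)$.
Put $q_\beta=q^{n_\beta}$, $q_i=q_{\alpha_i}$, $K_i=K_{\alpha_i}$.
The $K_\lambda$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\]
Fix a reduced expression of the longest element of the Weyl group, and let $E_\beta,F_\beta$ $(\beta\in\Delta^+)$ be the root vectors given by the braid group action \cite[Chapter 8]{Jan}.
Set
\begin{gather*}
A_\beta=(q_\beta-q_\beta^{-1})E_\beta,\qquad
B_\beta=(q_\beta-q_\beta^{-1})F_\beta,\qquad
\gamma_{\beta,m}=\prod_{s=1}^m(q_\beta^s-q_\beta^{-s}).
\end{gather*}
In this notation the definitions of the divided powers and of the binomial elements read
\begin{equation}\label{eq:div}
\begin{gathered}
A_\beta^m=\gamma_{\beta,m}E_\beta^{(m)},\qquad
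B_\beta^m=\gamma_{\beta,m}F_\beta^{(m)},\\
\prod_{s=0}^{m-1}(q_i^{-s}K_i-q_i^sK_i^{-1})=\gamma_{\alpha_i,m}\qbin{K_i}{m}.
\end{gathered}
\end{equation}
The Drinfeld pairing $\tau$ between the two Borel subalgebras of $U$ satisfies
\begin{equation}\label{eq:tau}
\tau(A_\beta,F_{\beta'})=\tau(E_{\beta'},B_\beta)=-\delta_{\beta\beta'}
\end{equation}
by \cite[8.29, 8.30]{Jan}.

Let $C\subset U^*$ be the Hopf algebra of matrix coefficients of the finite-dimensional $U$-modules of type 1.
Its product and coproduct are the transposes of the coproduct and product of $U$, and $U$ acts on it by $u\cdot c=\sum c_{(0)}\langle c_{(1)},u\rangle$.
The Heisenberg double is the space $D=C\otimes U$ with the algebra structure for which $C$ and $U$ are subalgebras, $cu=c\otimes u$, and
\begin{equation}\label{eq:D}
uc=\sum c_{(0)}\langle c_{(1)},u_{(0)}\rangle u_{(1)}\qquad(c\in C,\ u\in U).
\end{equation}

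\subsection{Integral forms}
For $z\in\BC^\times$ let $\BA_z$ be the local ring of $\BC[q^{\pm1/|\Lambda/Q|}]$ at $q^{1/|\Lambda/Q|}=z$.
Lusztig's form $U^L_{\BA_z}$ is generated over $\BA_z$ by the $K_\lambda$ and the divided powers; it contains the $\qbin{K_i}{m}$ \cite{L}.
The elements $K_\lambda,A_\beta,B_\beta$ generate a Hopf subalgebra $U_{\BA_z}\subset U^L_{\BA_z}$, which has a PBW basis of monomials in these elements \cite{DP}.
Put
\[
C_{\BA_z}=\{c\in C\mid\langle c,U^L_{\BA_z}\rangle\subset\BA_z\},\qquad
D_{\BA_z}=C_{\BA_z}\otimes_{\BA_z}U_{\BA_z}.
\]
Then $C_{\BA_z}$ is a Hopf algebra over $\BA_z$, and $D_{\BA_z}$ is a subring of $D$ without $\BA_z$-torsion.
The $U^L_{\BA_z}$-module $C_{\BA_z}$ is the sum of its weight spaces, since any two weights are separated, with values $0$ and $1$, by one of Lusztig's elements $\qbin{K_i;n}{m}$.
The reductions modulo the maximal ideal of $\BA_z$ are denoted by $U^L_z$, $U_z$, $C_z$, $D_z$.

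\subsection{The case $q=1$}
The quotient of $U^L_1$ by the relations $K_\lambda=1$ is $U(\Gg)$.
Let $e_\beta,f_\beta\in\Gg$ be the images of $E_\beta,F_\beta$.
They arise from some pair $e_i,f_i$ by an automorphism of $\Gg$, and so $\kappa(e_\beta,f_\beta)=1/n_\beta$.
Identify $U(\Gk)$ with $U(\Gn^-)\otimes U(\Gn^+)\otimes U(\Gh)$ by multiplication, using the embeddings $y\mapsto(0,y)$, $x\mapsto(x,0)$, $h\mapsto(h,-h)$ of $\Gn^-,\Gn^+,\Gh$ into $\Gk$.

\begin{proposition}[\cite{Gav}; see also \cite{T0}]\label{prop:Ups}
There is an isomorphism of Hopf algebras $\Upsilon:U_1\to\BC[K]$ such that
\[
\langle\Upsilon(u_+K_\lambda S(u_-)),y\otimes x\otimes h\rangle
=\tau(u_+,y)\,\tau(x,u_-)\,\lambda(h).
\]
Here $u_+$ and $u_-$ are polynomials in the $A_\beta$ and in the $B_\beta$ respectively, $\tau$ is specialized at $q=1$, and $\lambda$ is extended to a character of $U(\Gh)$.
\end{proposition}

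We identify $U_1$ with $\BC[K]$ by $\Upsilon$, and put
\[
a_\beta=\Upsilon(A_\beta),\qquad b_\beta=\Upsilon(B_\beta),\qquad t_i=\Upsilon(K_i-K_i^{-1}).
\]
Their differentials form a basis of $\Gg$; more precisely,
\begin{equation}\label{eq:diff}
da_\beta=n_\beta e_\beta,\qquad db_\beta=n_\beta f_\beta,\qquad dt_i=n_{\alpha_i}h_i.
\end{equation}
Indeed, evaluate on the elements $(0,f_{\beta'})$, $(e_{\beta'},0)$, $(h,-h)$, which span $\Gk$.
By \eqref{eq:tau} and $dS(b_\beta)=-db_\beta$, the only nonzero values are
\[
\langle a_\beta,(0,f_\beta)\rangle=-1,\qquad
\langle b_\beta,(e_\beta,0)\rangle=1,\qquad
\langle t_i,(h,-h)\rangle=2\alpha_i(h).
\]
The right hand sides of \eqref{eq:diff} have the same values under $\rho$.

\subsection{The case of a root of 1}\label{subsec:roots}
Let $\ell>1$ be an odd integer prime to $|\Lambda/Q|$, and also prime to $3$ in type $G_2$.
Let $\zeta$ be a primitive $\ell$-th root of 1, and write $\BA=\BA_\zeta$.
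Every $q_\beta$ specializes to a primitive $\ell$-th root of 1, and $U_\zeta$ is the De Concini-Kac algebra.

Lusztig's Frobenius morphism (\cite{L}, \cite[41.1.9]{Lbook}) gives a ring homomorphism $\xi:U^L_\BA\to U^L_\zeta\to U(\Gg)$ with
\begin{equation}\label{eq:Fr}
\begin{gathered}
\xi(K_\lambda)=1,\qquad\xi(E_\beta)=\xi(F_\beta)=0,\\
\xi(E_\beta^{(\ell)})=e_\beta,\qquad\xi(F_\beta^{(\ell)})=f_\beta,\qquad
\xi\Bigl(\qbin{K_i}{\ell}\Bigr)=h_i.
\end{gathered}
\end{equation}

\begin{proposition}[\cite{L}, {\cite[6.4]{DL}}, {\cite[Theorem 7.9]{Gav}}]\label{prop:emb}
There are injective Hopf algebra homomorphisms with central images
\[
{}^t\xi:\BC[G]\to C_\zeta,\qquad{}^t\eta:\BC[K]=U_1\to U_\zeta.
\]
The first is determined by $\langle{}^t\xi(p),u\rangle=\langle p,\xi(u)\rangle$ for $u\in U^L_\zeta$.
The second sends $K_\lambda,A_\beta,B_\beta$ to $K_{\ell\lambda},A_\beta^\ell,B_\beta^\ell$.
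\end{proposition}

These are the embeddings used in \cite{T}, and we treat them as inclusions.

\begin{proposition}[\cite{DK}, \cite{DL}]\label{prop:dom}
The algebras $U_\zeta$ and $C_\zeta$ have no zero divisors, and they are finitely generated modules over $\BC[K]$ and $\BC[G]$ respectively.
\end{proposition}

For $U_\zeta$ this comes from the PBW basis.
The finiteness of $C_\zeta$ is \cite[Theorem 7.2]{DL}, and both statements on $C_\zeta$ are collected in \cite[Section 2]{BFR}.

\section{The Poisson structure of the Heisenberg double}
The maximal ideal of $\BA$ is generated by $\hbar=\ell(q^\ell-q^{-\ell})$.
We denote reduction modulo $\hbar$ by a bar, and call $x$ a lift of $\overline{x}$.
The center $Z(D_\zeta)$ is a Poisson algebra under the usual bracket
\[
\{\overline{x},\overline{y}\}=\overline{(xy-yx)/\hbar}
\qquad(x,y\in D_\BA,\ \overline{x},\overline{y}\in Z(D_\zeta)).
\]
We can now state the theorem precisely.

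\begin{theorem}\label{thm:main}
We have $\BC[G]\otimes\BC[K]\subset Z(D_\zeta)$, and $\{F,F'\}=\{F,F'\}'$ for all $F,F'\in\BC[G]\otimes\BC[K]$.
In particular, this subalgebra is closed under $\{\,,\,\}$.
\end{theorem}

Let $\tilde C\subset C_\BA$ and $\tilde U\subset U_\BA$ be the preimages of $\BC[G]$ and $\BC[K]$.
For $c\in C_\BA$ and $u\in U_\BA$ put
\[
\langle c,u\rangle_0=\langle c,u\rangle-\varepsilon(c)\varepsilon(u).
\]

\begin{lemma}\label{lem:key}
\begin{itemize}
\item[(i)]
If $c\in\tilde C$ or $u\in\tilde U$, then $\langle c,u\rangle_0\in\hbar\BA$.
\item[(ii)]
If $c$ lifts $p\in\BC[G]$ and $u$ lifts $\varphi\in\BC[K]$, then
\[
\langle c,u\rangle_0\equiv\hbar\,\rho(dp,d\varphi)\pmod{\hbar^2}.
\]
\end{itemize}
\end{lemma}
\begin{proof}
Since $\ell$ is odd, a primitive $\ell$-th root $\theta$ of 1 satisfies
\begin{equation}\label{eq:cyc}
\prod_{s=0}^{\ell-1}(\theta^{-s}T-\theta^sT^{-1})=T^\ell-T^{-\ell}.
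\end{equation}
Dividing by $T-T^{-1}$ and setting $T=1$ gives $\prod_{s=1}^{\ell-1}(\theta^s-\theta^{-s})=\ell$.
Also $(q_\beta^\ell-q_\beta^{-\ell})/(q^\ell-q^{-\ell})$ specializes to $n_\beta$.
Therefore
\begin{equation}\label{eq:const}
\gamma_{\beta,\ell}\equiv n_\beta\hbar\pmod{\hbar^2}.
\end{equation}
For $m=\ell$ the left hand sides of \eqref{eq:div} are lifts of $a_\beta$, $b_\beta$ and, by \eqref{eq:cyc}, of $t_i$.
Comparing \eqref{eq:const}, \eqref{eq:Fr} and \eqref{eq:diff}, we find that for $\varphi=a_\beta,b_\beta,t_i$ this lift $u$ satisfies
\begin{equation}\label{eq:lift}
\varepsilon(u)=0,\qquad u\in\hbar U^L_\BA,\qquad\xi(u/\hbar)=d\varphi.
\end{equation}

(i) We have $\xi(u)=\overline{\varepsilon(u)}$ for all $u\in U_\BA$, since this holds for the generators $K_\lambda,A_\beta,B_\beta$.
This settles the case $c\in\tilde C$.
Next, the elements $u$ with $\langle C_\BA,u\rangle_0\subset\hbar\BA$ form an $\BA$-subalgebra containing $\hbar U_\BA$.
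It contains $A_\beta^\ell$ and $B_\beta^\ell$ by \eqref{eq:lift}.
It contains $K_{\ell\lambda}$ because $\langle c,K_{\ell\lambda}\rangle_0=(q^{\ell(\lambda,\nu)}-1)\varepsilon(c)$ for $c$ of weight $\nu$.
Hence it contains $\tilde U$.

(ii) By (i) the number $\mu(p,\varphi)=\overline{\langle c,u\rangle_0/\hbar}$ is independent of the lifts.
It is bilinear, and $\mu(p,1)=0$.
If $\varphi,\psi\in\BC[K]$ vanish at the identity, choose lifts $u,v$ killed by $\varepsilon$.
Then (i) gives
\[
\langle c,uv\rangle_0=\sum\langle c_{(0)},u\rangle_0\langle c_{(1)},v\rangle_0\in\hbar^2\BA,
\]
so that $\mu(p,\varphi\psi)=0$.
Thus $\mu(p,\varphi)$ is a linear function of $d\varphi$, and by \eqref{eq:diff} it suffices to consider $\varphi=a_\beta,b_\beta,t_i$.
For these, \eqref{eq:lift} yields
\[
\mu(p,\varphi)=\overline{\langle c,u/\hbar\rangle}=\langle p,\xi(u/\hbar)\rangle=\rho(dp,d\varphi).\qedhere
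\]
\end{proof}

\begin{proposition}\label{prop:mixed}
Both $\BC[G]$ and $\BC[K]$ are central in $D_\zeta$, and $\{p,\varphi\}=\{p,\varphi\}'$ for $p\in\BC[G]$, $\varphi\in\BC[K]$.
\end{proposition}
\begin{proof}
For $c\in C_\BA$ and $u\in U_\BA$ the relation \eqref{eq:D} says that
\begin{equation}\label{eq:comm}
cu-uc=-\sum c_{(0)}\langle c_{(1)},u_{(0)}\rangle_0\,u_{(1)}.
\end{equation}
If $c$ lifts $p$, then $\Delta(c)$ is congruent modulo $\hbar$ to a sum $\sum c'\otimes c''$ of tensor products of elements of $\tilde C$, because $\BC[G]$ is a Hopf subalgebra.
In the same way, if $u$ lifts $\varphi$, then $\Delta(u)\equiv\sum u'\otimes u''$ with $u',u''\in\tilde U$.
In either case \eqref{eq:comm} lies in $\hbar D_\BA$ by Lemma \ref{lem:key}\,(i).
With Proposition \ref{prop:emb} this proves the centrality.

Suppose now that $c$ lifts $p$ and $u$ lifts $\varphi$.
Replace $\Delta(c)$ and $\Delta(u)$ in \eqref{eq:comm} by these sums.
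Each error term either has a factor $\hbar^2$, or has a factor $\hbar$ together with a pairing $\langle c'',\cdot\,\rangle_0$ or $\langle\,\cdot,u'\rangle_0$.
So the error lies in $\hbar^2D_\BA$, again by Lemma \ref{lem:key}\,(i).
Part (ii) of that lemma now gives
\[
\{p,\varphi\}=-\sum p_{(0)}\,\rho(dp_{(1)},d\varphi_{(0)})\,\varphi_{(1)},
\]
which is $\{p,\varphi\}'$ by Lemma \ref{lem:STS}\,(ii).
\end{proof}

We turn to the proof of Theorem \ref{thm:main}.
By the Leibniz rule and Proposition \ref{prop:mixed}, it remains to compare the two brackets on each factor.
We treat both factors together.
Let $(M,M',\CR)$ be either $(K,G,U_\zeta)$ or $(G,K,C_\zeta)$, so that $\BC[M]\subset\CR$.
By Proposition \ref{prop:mixed} and Lemma \ref{lem:STS}\,(ii) we have
\begin{equation}\label{eq:frame}
\{x,y\}=\{x,y\}'=\sum_r\partial'_r(x)\,\partial_r(y)\qquad(x\in\BC[M'],\ y\in\BC[M]),
\end{equation}
where $\{\partial_r\}$ and $\{\partial'_r\}$ are frames of the tangent bundles of $M$ and $M'$.
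For $y,z\in\BC[M]$ put
\[
w(y,z)=\{y,z\}-\{y,z\}'\in Z(D_\zeta).
\]
The bracket $\{y,z\}$ can be computed from lifts in $U_\BA$ or in $C_\BA$, and the counit kills commutators.
In view of Lemma \ref{lem:STS}\,(i) it follows that
\begin{equation}\label{eq:eps}
w(y,z)\in\CR,\qquad\varepsilon(w(y,z))=0.
\end{equation}
Let $\CW$ be the ideal of $Z(D_\zeta)$ generated by all the $w(y,z)$, and put $\CI=\CW\cap\BC[M]$.
We claim that $\CI=0$.

First, every element of $\CI$ vanishes at the identity.
Indeed, by \eqref{eq:eps} the ideal $\CW$ lies in $C_\zeta\otimes\Ker\varepsilon$ if $M=K$, and in $\Ker\varepsilon\otimes U_\zeta$ if $M=G$.
In both cases it is killed by $\varepsilon\otimes\varepsilon$.

Second, $\CI$ is stable under the $\partial_r$.
For $x\in\BC[M']$ and $y,z\in\BC[M]$, write down the Jacobi identity
\[
\{x,\{y,z\}\}=\{\{x,y\},z\}+\{y,\{x,z\}\}
\]
and subtract the same identity for $\{\,,\,\}'$.
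Expand by \eqref{eq:frame} and the Leibniz rule.
The two brackets agree between $\BC[M']$ and $\BC[M]$, and $\{y,z\}'\in\BC[M]$, so what is left is
\[
\{x,w(y,z)\}=\sum_r\partial'_r(x)\bigl(w(\partial_ry,z)+w(y,\partial_rz)\bigr).
\]
Hence $\{x,\CW\}\subset\CW$.
Since $M'$ is affine, its module of regular 1-forms is generated by exact forms.
So for each $s$ there are $x_j,x'_j\in\BC[M']$ with $\sum_jx_j\partial'_r(x'_j)=\delta_{rs}$ for all $r$.
For $y\in\CI$ we then get $\partial_sy=\sum_jx_j\{x'_j,y\}\in\CW$ from \eqref{eq:frame}, that is, $\partial_sy\in\CI$.

Consequently an element of $\CI$ vanishes at the identity together with all its derivatives.
As $M$ is connected, $\CI=0$.

Finally, suppose that some $w=w(y,z)$ is nonzero.
By \eqref{eq:eps} and Proposition \ref{prop:dom} it satisfies an equation
\[
w^n+y_{n-1}w^{n-1}+\dots+y_0=0\qquad(y_j\in\BC[M]).
\]
Take $n$ minimal.
Then $y_0\ne0$, because $\CR$ has no zero divisors.
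But the equation shows that $y_0\in\CW\cap\BC[M]=\CI$, a contradiction.
Hence $w(y,z)=0$ for all $y,z$, and Theorem \ref{thm:main} is proved.

\begin{remark}
{\rm
The restrictions of $\{\,,\,\}'$ to $\BC[G]$ and $\BC[K]$ are the Poisson group structures defined by the Manin triple.
The last argument therefore also reproves the descriptions of the brackets on $\BC[G]\subset C_\zeta$ and $\BC[K]\subset U_\zeta$ given in \cite{DL} and in \cite{DP}, \cite{Gav}.
}
\end{remark}

\end{document}
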